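\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ab}{\operatorname{ab}}

\title{Elementary constructions of curves without abelian points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark proved that for each number field $K$ some genus one curve over $\Q$
has no $K^{\ab}$-points, and that for each $g \geq 4$ some curve of genus $g$
over $\Q$ has no $\Q^{\ab}$-points. We give short proofs of both theorems
which use no arithmetic duality, local or global, and no information about
Mordell-Weil or Shafarevich-Tate groups. In genus one we write down a
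cocycle, and in higher genus we write down equations. An appendix settles
the case of genus $3$, which Clark left open.
\end{abstract}

\maketitle

\noindent Convention: Curves are smooth, projective and geometrically
irreducible; affine equations stand for the smooth projective model. Once a
prime $p$ is chosen, we fix an embedding $\Qbar \subset \Qbar_p$ and let $v$
be the valuation on $\Qbar_p$ with $v(p) = 1$.

\section{Introduction}

\noindent Frey \cite{Frey} showed that a variety over $\Q$ need not have a
point over the maximal abelian extension $\Q^{\ab}$. Clark \cite{Clark} then
produced such varieties among the curves of genus one and of each genus
$g \geq 4$. His obstruction is a simple local one, but he uses deep theorems
about elliptic curves to find curves over $\Q$ which exhibit it. Our aim is to
do without those theorems.

Here is the obstruction. Let $\Gamma_p \subset \Q$ be the value group of
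$\Q_p^{\ab}$. By the local Kronecker-Weber theorem, $\Q_p^{\ab}$ is the union of
the fields $\Q_p(\mu_M)$, and the ramification index of each of these divides
$(p-1)p^k$ for some $k$ \cite[XIV.7, IV.4]{Serre}. Hence
\begin{equation}
\label{GAMMA}
1/n \notin \Gamma_p \quad \text{unless $n$ divides $(p-1)p^k$ for some $k$.}
\end{equation}
Moreover, if $c \in \Q_p^{\ab}$ is nonzero and $v(c)/m \notin \Gamma_p$, then
\begin{equation}
\label{MIN}
v(x^m + c) = \min(m\,v(x),\, v(c)) \quad \text{for all } x \in \Q_p^{\ab},
\end{equation}
because the two summands have different valuations. This is already enough to
handle all but a few genera.

\begin{thm}
\label{EXPLICIT}
Let $m \geq 3$ and $\epsilon \in \{0,1\}$. Put $p = 11$ if $m$ is a power of
$2$, and $p = 2$ otherwise. The curve
\begin{equation}
\label{TRIG}
y^3 = p\,(x^3-p)^{\epsilon}\,\frac{x^m+p}{x^m+3p}
\end{equation}
has genus $2m+3\epsilon-2$ and has no $\Q_p^{\ab}$-points.
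\end{thm}

\noindent Proof: On the affine line the right side has $2m+3\epsilon$ zeros and
poles in all, each of them simple, and its order at $\infty$ is divisible by
$3$. So the equation is geometrically irreducible, and the Riemann-Hurwitz
formula gives $2g-2 = -6 + 2(2m+3\epsilon)$.

By (\ref{GAMMA}), neither $1/3$ nor $1/m$ lies in $\Gamma_p$. Suppose there is
a $\Q_p^{\ab}$-point. If $x$ is finite there, then (\ref{MIN}) shows that the
fraction in (\ref{TRIG}) is a unit and that $v(x^3-p)$ is $1$ or $3v(x)$. So
$y$ is finite and nonzero, and $v(y)$ is $1/3$, $2/3$ or $1/3 + v(x)$. Each
possibility puts $1/3$ in $\Gamma_p$. If $x = \infty$, the value of
$y/x^{\epsilon}$ is a cube root of $p$, with the same consequence. \qed

\medskip
The two main theorems of \cite{Clark} (Theorems 3 and 4 there) are the following.

\begin{thm}[Clark]
\label{NUMBERFIELD}
Given any number field $K$, some genus one curve $C_{/\Q}$ has no
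$K^{\ab}$-points.
\end{thm}

\begin{thm}[Clark]
\label{HIGHERG}
Given any $g \geq 4$, some curve $C_{/\Q}$ of genus $g$ has no
$\Q^{\ab}$-points.
\end{thm}

\noindent For Theorem \ref{NUMBERFIELD}, Clark finds a suitable torsor over
$\Q_p$ by means of Tate's local duality, a splitting criterion of Lang and Tate
\cite{LT}, and the Deuring-Waterhouse theorem. He globalizes it using
Poitou-Tate duality and theorems of Ono-Skinner, Gross-Zagier, Kolyvagin and
Mazur. The shortest route we know through the later literature keeps the local
step and globalizes by Creutz's theorem that $H^1(\Q,E) \to H^1(\Q_p,E)$ is onto
\cite[Theorem 1.3]{Creutz}. That route still rests on both local and global
duality. For Theorem \ref{HIGHERG}, Clark takes double covers of genus one
curves. He must then control their indices as well, which he does using an
elliptic curve of rank zero with known Shafarevich-Tate group.

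We use none of these results. Theorem \ref{EXPLICIT} gives Theorem
\ref{HIGHERG} except for $g = 5$, which takes one more explicit curve. For
Theorem \ref{NUMBERFIELD} we find in \S 2 a copy of $\mu_n$, defined over
$\Q_p$, inside a twist of $y^2 = x^3-x$. In \S 3 we use it to write down a
torsor over $\Q$ on which a $\Q_p^{\ab}$-point would force
$1/n \in \Gamma_p$. The deepest fact about elliptic curves that we need is
Hasse's bound. The ideas we have borrowed are credited in \S 4.

Clark also asks whether every smooth plane quartic over $\Q$ has a
$\Q^{\ab}$-point \cite[Question 5]{Clark}. The appendix, on which nothing else
depends, shows that the answer is no.

\section{Local fields}

\noindent We use the following textbook facts. Let $E_{/\Q}$ be an elliptic
curve with good reduction $\tilde{E}$ at $p$, and let $n$ be prime to $p$.

\begin{itemize}
\item[(a)] Reduction $E(\Qbar_p) \to \tilde{E}(\Fbar_p)$ is a
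$\Gal(\Qbar_p/\Q_p)$-equivariant homomorphism. It restricts to an isomorphism
$E[n] \to \tilde{E}[n]$ of groups of order $n^2$
\cite[III.6.4, VII.2.1, VII.3.1]{AEC}. Likewise reduction identifies
$\mu_n = \mu_n(\Qbar)$ with $\mu_n(\Fbar_p)$.
\item[(b)] Let $\pi$ be the Frobenius endomorphism of $\tilde{E}$ and $\hat{\pi}$
the dual isogeny. Then $\pi\hat{\pi} = p$ and
$\deg(1-\hat{\pi}) = \deg(1-\pi) = \#\tilde{E}(\F_p) = p+1-t$, where
$|t| \leq 2\sqrt{p}$ \cite[III.6.2, V.1.1]{AEC}.
\end{itemize}

\begin{lemma}
\label{LOCAL}
Let $p \geq 17$ be prime. There are an elliptic curve $E_{/\Q}$ with good
reduction at $p$, an integer $n$ prime to $p$ and not dividing $p-1$, and an
injective homomorphism $\varphi: \mu_n \to E[n]$ commuting with
$\Gal(\Qbar_p/\Q_p)$.
\end{lemma}

\noindent Proof: Let $d \in \Z$ be a quadratic nonresidue modulo $p$. The curve
$y^2 = x^3-x$ and its twist $y^2 = x^3-d^2x$ have $N = p+1-t$ and $N' = p+1+t$
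points over $\F_p$, where $t^2 < 4p$. Both numbers are even and less than $2p$,
hence prime to $p$.

They cannot both divide $(p-1)^2$. If they did, their greatest common divisor
would divide
\[ (p-1)^2 - \tfrac{p-3}{2}\,(N+N') = 4, \]
so $NN'$ would divide $4(p-1)^2$. But
\[ (p-1)^2 < NN' = (p+1)^2 - t^2 < \tfrac{4}{3}(p-1)^2, \]
since $p \geq 17$, so the quotient lies strictly between $3$ and $4$.

Let $E$ be one of the two curves for which $\#\tilde{E}(\F_p)$ does not divide
$(p-1)^2$. The isogeny $1-\hat{\pi}$ has degree prime to $p$, so it is separable
and its kernel has order $\#\tilde{E}(\F_p)$. This kernel is therefore not a
subgroup of $\tilde{E}[p-1]$: it contains a point $Q$ whose order $n$ does not
divide $p-1$. Here $n$ is prime to $p$, and $\pi Q = \pi\hat{\pi}Q = pQ$.
Frobenius also acts on $\mu_n(\Fbar_p)$ by the $p$th power map. So any
isomorphism $\mu_n(\Fbar_p) \to \langle Q \rangle$ commutes with Frobenius, and
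by (a) it lifts to the required $\varphi$. \qed

\section{Number fields}

\subsection{Curves of genus one}

\begin{prop}
\label{GENUS1}
For each prime $p \geq 17$, some genus one curve $C_{/\Q}$ has no
$\Q_p^{\ab}$-points.
\end{prop}

\noindent Proof: Take $E$, $n$ and $\varphi$ from Lemma \ref{LOCAL}. We will
push a Kummer cocycle into $E[n]$ by $\varphi$ and add up its conjugates, in
such a way that only one term of the sum is ramified at $v$.

The group $G = \Gal(\Qbar/\Q)$ acts on the finite set $\Hom(\mu_n,E[n])$ by
$\sigma\psi = \sigma \circ \psi \circ \sigma^{-1}$. Let $X$ be the orbit of
$\varphi$, and let $L$ be the fixed field of its stabilizer. As
$\Gal(\Qbar_p/\Q_p)$ fixes $\varphi$, we have $L \subset \Q_p$. So the inclusion
is the only embedding $L \to \Qbar_p$ which induces the place $v|_L$. By the
Chinese remainder theorem, choose $a \in L$ with $v(a) = 1$ which is a unit at
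every other place of $L$ above $p$. Setting $a_{\sigma\varphi} = \sigma(a)$
gives a family $(a_\psi)_{\psi \in X}$ with
\[ \sigma(a_\psi) = a_{\sigma\psi}, \qquad v(a_\varphi) = 1, \qquad
v(a_\psi) = 0 \ \text{ for } \psi \neq \varphi. \]
Choose $b_\psi \in \Qbar$ with $b_\psi^n = a_\psi$, and for $\sigma \in G$ put
\[ c_\sigma(\psi) = \frac{\sigma(b_{\sigma^{-1}\psi})}{b_\psi} \in \mu_n,
\qquad
\xi_\sigma = \sum_{\psi \in X} \psi(c_\sigma(\psi)) \in E[n]. \]
We have
$c_{\sigma\tau}(\psi) = c_\sigma(\psi)\cdot\sigma(c_\tau(\sigma^{-1}\psi))$ and
$\psi \circ \sigma = \sigma \circ (\sigma^{-1}\psi)$. Summing over $\psi$ gives
$\xi_{\sigma\tau} = \xi_\sigma + \sigma\xi_\tau$. Also $\xi_\sigma$ depends only
on the action of $\sigma$ on $\mu_n$, $E[n]$ and the $b_\psi$. Thus $\xi$ is a
continuous cocycle. Let $C_{/\Q}$ be the corresponding torsor
\cite[X.3.6]{AEC}. It is a genus one curve with a $\Qbar$-isomorphism to $E$,
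under which the Galois action on points becomes
$R \mapsto \sigma R + \xi_\sigma$.

Let $H = \Gal(\Qbar_p/\Q_p^{\ab})$. Unramified extensions of $\Q_p$ are abelian,
so $H$ acts trivially on the residue field $\Fbar_p$. By (a) it acts trivially
on $\mu_n$ and $E[n]$, and hence on $X$. So for $\tau \in H$ we have
$c_\tau(\psi) = \tau(b_\psi)/b_\psi$. When $\psi \neq \varphi$ the element
$b_\psi$ is a unit, so this $n$th root of unity reduces to $1$ and therefore
equals $1$. Thus
\begin{equation}
\label{INERTIA}
\xi_\tau = \varphi\big(\tau(b_\varphi)/b_\varphi\big)
\quad \text{for all } \tau \in H.
\end{equation}

A $\Q_p^{\ab}$-point of $C$ would give $R \in E(\Qbar_p)$ with
$\xi_\tau = R - \tau R$ for all $\tau \in H$. Since $R$ and $\tau R$ have the
same reduction, (a) gives $\xi_\tau = 0$. By (\ref{INERTIA}) and the injectivity
of $\varphi$, the group $H$ fixes $b_\varphi$. Then
$1/n = v(b_\varphi) \in \Gamma_p$. This contradicts (\ref{GAMMA}), as $n$ is
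prime to $p$ and does not divide $p-1$. \qed

\subsection{Curves of genus $g \geq 4$}
We prove Theorem \ref{HIGHERG}. Since $\Q^{\ab} \subset \Q_p^{\ab}$, Theorem
\ref{EXPLICIT} covers the genera $4, 6, 8, \ldots$ with $\epsilon = 0$ and the
genera $7, 9, 11, \ldots$ with $\epsilon = 1$.

For $g = 5$, take $p = 3$ and $s = \sqrt{3} \in \Q_3^{\ab}$. Define
$A, B \in \Q(x)$ by
\[ h = s\,\frac{x^2+s}{x^2+2s} = A + sB, \qquad \text{so that} \qquad
h' = -s\,\frac{x^2-s}{x^2-2s} = A - sB. \]
Consider the equations over $\Q$
\[ y^2 + 3z^2 = A(x), \qquad 2yz = B(x). \]
Over $\Q(s)$ they are equivalent to $(y+sz)^2 = h$ and $(y-sz)^2 = h'$. The
zeros and poles of $h$ and $h'$ are simple and lie at eight distinct points. So
$\Qbar(x)(\sqrt{h},\sqrt{h'})$ has degree $4$ over $\Qbar(x)$, and the equations
define a curve $C_{/\Q}$. The map $x: C \to \PP^1$ has two points of
ramification index $2$ above each of the eight points and no other
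ramification. Hence $2g-2 = -8+16$, and $g = 5$.

By (\ref{GAMMA}), $v(s)/2 = 1/4$ is not in $\Gamma_3$. So (\ref{MIN}) gives
$v(h(x)) = 1/2$ for all $x \in \Q_3^{\ab}$, and the same holds for
$h(\infty) = s$. At a $\Q_3^{\ab}$-point of $C$, the function $y+sz$ would
therefore take a value of valuation $1/4$, which is impossible. \qed

\subsection{The proof of Theorem \ref{NUMBERFIELD}}
It suffices to embed $K$ in $\Q_p$ for some prime $p \geq 17$. For then
$K^{\ab}$ embeds in $\Q_p^{\ab}$, and Proposition \ref{GENUS1} applies.

Such a prime exists by a classical variant of Euclid's argument. Let
$f \in \Z[T]$ be the minimal polynomial of a nonzero algebraic integer generating
$K$, and let $M$ be a large multiple of $16! \cdot \operatorname{disc}(f)$. The
integer $f(f(0)M)/f(0)$ is congruent to $1$ modulo $M$ and exceeds $1$ in
absolute value. Any prime factor $p$ of it is at least $17$, and $f$ has a
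simple root modulo $p$. By Hensel's lemma, $f$ has a root in $\Q_p$. \qed

\section{Some final remarks}

\subsection{Sources of the ideas}
The obstruction (\ref{GAMMA}) is the one behind \cite[Theorem 1]{Clark}, and the
passage from $K$ to $\Q_p$ by a split prime is that of
\cite[Corollary 2]{Clark}. Using a torsor whose period does not divide $p-1$ is
also Clark's idea. The last paragraph of the proof of Proposition \ref{GENUS1}
is the familiar reduction argument from the weak Mordell-Weil theorem, and
amounts to a case of one direction of the Lang-Tate criterion \cite{LT}.

The class of $\xi$ is the corestriction from $L$ to $\Q$ of the image under
$\varphi$ of the Kummer class of $a$. Corestrictions of Kummer classes were used
to construct torsors by Clark and Sharif \cite{CS} and by Sharif \cite{Sharif},
in work on the period-index problem. Playing a curve against its quadratic
twist, as in Lemma \ref{LOCAL}, is familiar from Mestre's method of counting
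points \cite{Schoof}.

The closest relatives of the curves (\ref{TRIG}) that we know are in the work of
Galarraga and Wang \cite{GW}, which follows Creutz and Viray \cite{CV}. They
restrict the degrees of points on curves $y^q = f(x)$ over Henselian fields by
computing the valuation of $f(x)$.

\subsection{Other statements in Clark's paper}
The remaining result in the introduction of \cite{Clark} is that
$aX^3+bpY^3+cp^2Z^3 = 0$ has no $\Q_p^{\ab}$-points when $p \equiv 2 \pmod 3$
and $a,b,c$ are integers prime to $p$. Its proof was already elementary. In our
notation, the nonzero terms have valuations in distinct cosets of $3\Gamma_p$,
so they cannot cancel. We have not reproved the intermediate Theorems 9 and 10
of \cite{Clark}, on arbitrary $p$-adic fields and on torsors of prescribed
index, since the arguments above do not pass through them.

\section*{Appendix: curves of genus three}

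\noindent The appendix of \cite{Clark} obtains genus $3$ curves without abelian
points over $\Q((t))$ from the norm form of an $S_4$-quartic extension of the
residue field. Finite fields have no such extensions, but $\Q_2$ has well-known
wildly ramified ones, and these serve the same purpose. We have not seen the
following statement in the literature.

\begin{prop}
\label{GENUS3}
Some smooth plane quartic over $\Q$ has no $\Q_2^{\ab}$-points.
\end{prop}

\noindent Proof: Put $F = \Q_2^{\ab}$. We claim that the Eisenstein polynomial
$T^4+2T+2$ stays irreducible over $F$. As $F/\Q_2$ is Galois, its irreducible
factors over $F$ have equal degrees. So if it were reducible, it would equal
$(T^2+\alpha T+\beta)(T^2-\alpha T+\gamma)$ with $\alpha,\beta,\gamma \in F$.
Then $\beta+\gamma = \alpha^2$, $\alpha(\gamma-\beta) = 2$ and
$\beta\gamma = 2$, whence $\alpha^6 = 8\alpha^2+4$. So $\alpha$ is integral and
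$v(\alpha) = 1/3$, contrary to (\ref{GAMMA}).

Let $\theta_1,\ldots,\theta_4$ be the roots, and put
\[ \ell_i = X+\theta_iY+\theta_i^2Z, \qquad
\Phi = \ell_1\ell_2\ell_3\ell_4 \in \Z[X,Y,Z]. \]
Let $\delta \neq 0$ be the Vandermonde determinant of
$\theta_1,\theta_2,\theta_3$. Scale a point of $\PP^2(F)$ so that its
coordinates have least valuation $0$. The values of the $\ell_i$ there are
conjugate over $F$, so they have a common valuation $w$. By Cramer's rule,
$\delta X$, $\delta Y$ and $\delta Z$ are linear combinations of
$\ell_1,\ell_2,\ell_3$ with integral coefficients. Hence $w \leq v(\delta)$, and
the value of $\Phi$ has valuation at most $4v(\delta)$. It follows that
\[ \Phi + 2^k(X^4+Y^4+Z^4) = 0 \]
has no $F$-points when $k > 4v(\delta)$. These quartics are distinct members of
a pencil containing the smooth Fermat quartic, so all but finitely many of them
are smooth. \qed

\medskip
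\noindent Curves of genus $0$ or $2$ always have points of degree at most $2$.
So there is a curve of genus $g$ over $\Q$ without $\Q^{\ab}$-points if and only
if $g \neq 0, 2$.

\end{document}
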